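\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\mathop{\rm div}}
\newcommand{\esssup}{\mathop{\rm ess\,sup}}
\newcommand{\CKN}{\text{\tiny CKN}}

\begin{document}

\title{A short proof of the $\epsilon$-regularity criterion in terms of\\
initial data for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Miura, and Tsai showed that a suitable weak solution of the 3D
Navier-Stokes equations is regular above a paraboloid for a short time, provided
the scaled local energy of its initial data is small at the origin. We give a
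short proof of this theorem. It keeps the time interval fixed and estimates a
single integral by induction on the radius. It also improves the time of
regularity from order $M^{-18}$ to order $M^{-6}$, where $M$ measures the energy
and the pressure.
\end{abstract}

\section{Introduction}

\subsection{Regularity above a paraboloid}

This note concerns the regular set of weak solutions to the three-dimensional
Navier-Stokes equations
\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_t v-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \div v=0,
\end{equation}
with initial data $v_0$. Leray \cite{Leray} and Hopf \cite{Hopf} constructed
global weak solutions for $v_0\in L^2$. Caffarelli, Kohn, and Nirenberg
\cite{CKN} proved an $\epsilon$-regularity criterion for \textit{suitable weak
solutions}, whose definition is recalled in Section \ref{sec:prelim}. They deduced
in \cite[Theorem D]{CKN} that finite energy data with small
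$\||x|^{-1/2}v_0\|_{L^2}$ generate a solution that is regular above a paraboloid
with vertex at the origin. D'Ancona and Luc\`a \cite{DL} showed that the
paraboloid opens up to the half space $t>0$ as this norm tends to zero.

\subsection{Main result on regularity near initial time}

A related problem is whether local regularity of the data gives local regularity
of the solution for a short time. This was proved by Jia and \v Sver\'ak \cite{JS}
for data locally in $L^q$ with $q>3$, and in \cite{BP,KMT20} for $q=3$. Kang,
Miura, and Tsai \cite{KMT} connected the two problems through the \textit{scaled
local energy}
\[
N_0=\sup_{0<r\le 1}\frac1r\int_{B_r}|v_0|^2\,dx .
\]
Our purpose is to give a simpler proof of their main theorem, which we obtain in
the following form.

\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon_*,c,C>0$ with the following property. Let
$(v,p)$ be a suitable weak solution in $B_2\times(0,4)$ such that $v(t)\to v_0$ in
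$L^2(B_2)$ as $t\to0+$, and put
\begin{equation}\label{M}
M=\|v\|_{L^\infty(0,4;L^2(B_2))}^2+\|\nabla v\|_{L^2(B_2\times(0,4))}^2
+\|p\|_{L^{3/2}(B_2\times(0,4))}<\infty .
\end{equation}
If $N_0\le\epsilon_*$, then $v$ is regular and satisfies
\begin{equation}\label{bound}
|v(x,t)|\le \frac{C}{\sqrt t}
\end{equation}
in the set
\[
\Gamma=\Big\{(x,t)\in B_1\times(0,1):\
\frac{N_0^2|x|^2}{\epsilon_*^2}\le t<\frac{c\,(1-|x|)^{10}}{1+M^6}\Big\}.
\]
In particular, this holds for all $x\in B_{1/2}$ and $t>0$ with
$\epsilon_*^{-2}N_0^2|x|^2\le t<T(M)$, where
\[
T(M)=\frac{2^{-10}c}{1+M^6}\ge\frac{2^{-11}c}{1+M^{18}} .
\]
\end{theorem}

\begin{remark}\label{rem:ball}
(1) The last assertion is the result proved in \cite{KMT}, with $M^6$ in place of
$M^{18}$. The refinement \cite[Theorem 3.1 (ii)]{KMT}, which assumes smallness
only above a given scale, is covered by Theorem \ref{thm:general} below.

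(2) The statement of \cite[Theorem 1.1]{KMT} has the ball $B_1$ together with a
time $T(M)$ independent of $x$, but its proof \cite[Theorem 3.1 (ii)]{KMT} gives
$B_{1/2}$. The statement with $B_1$ is false as written: the Appendix gives smooth
solutions with $N_0=0$ that violate \eqref{bound} near $\partial B_1$. Thus the
upper bound for $t$ in $\Gamma$ has to degenerate as $|x|\to1$. If the supremum in
$N_0$ is taken over $0<r\le a$ for a fixed $a\in(1,2]$, then Theorem
\ref{thm:general} gives all of $B_1$, with the uniform time
$c(a-1)^{10}/(1+M^6)$.
\end{remark}

The known approaches to local regularity near the initial time are surveyed in
\cite[Section 3]{BP22}. The papers \cite{JS,BP,KMT20} subtract a mild solution and
develop a regularity theory for the perturbed equations. The argument of
\cite{KMT}, which is the closest to ours and is developed further in
\cite{KMT21,Kwon}, works with $v$ itself. It follows in time the supremum over $r$
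of
\[
\sup_{0<s<t}\frac1r\int_{B_r}|v(s)|^2+\frac1r\int_0^t\!\!\int_{B_r}|\nabla v|^2
+\frac1{r^2}\int_0^t\!\!\int_{B_r}|p|^{3/2}.
\]
Two ranges of radii, whose endpoints depend on $M$, are estimated separately. The
resulting integral inequality is closed by a nonlinear Gronwall lemma from
\cite{BT}, and the energy bound is then converted into the hypothesis of the
criterion of \cite{CKN}.

Here we rescale so that the time under consideration is $1$. The solution is then
defined in a wide cylinder $B_L\times(0,1)$, and we follow only the integral that
appears in the criterion of \cite{CKN},
\begin{equation}\label{I}
I(r)=\int_0^1\!\!\int_{B_r}\big(|v|^3+|p|^{3/2}\big)\,dx\,dt .
\end{equation}
The main observation is that scale-invariant smallness need not be propagated. It
is enough to propagate the growth bound $I(r)\le\delta r^{5/2}$. Since $5/2>2$,
this bound holds at $r=L$ by \eqref{M} and scaling. Since $5/2<3$, it passes from
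each radius to a smaller one, until the radius is of order one. No Gronwall
inequality and no division into cases is needed, and $M$ enters only at the start
of the induction.

The tools are not new. The three estimates in Section \ref{sec:prelim} are standard
in partial regularity theory \cite{CKN,Lin,LS} and are also used in \cite{KMT}.
Giving up part of an exponent to absorb a constant is the usual device in
Morrey-Campanato iterations. From \cite{KMT} we take the idea of applying the
criterion of \cite{CKN} directly to $v$ on a cylinder with base at $t=0$, and the
comparison of balls that produces the paraboloid. What we add is the induction on
cylinders of fixed height with the bound $\delta r^{5/2}$.

\subsection{Outline of the paper and notation}

Section \ref{sec:prelim} contains the definitions, the criterion of \cite{CKN},
and the three standard estimates with their proofs. Theorem \ref{thm:main} is
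proved in Section \ref{sec:main}. The Appendix contains the example mentioned in
Remark \ref{rem:ball}, which is not used in the proof.

We write $B_r(x)$ for the open ball in $\R^3$ with center $x$ and radius $r$, and
$B_r=B_r(0)$. Different occurrences of $C$ may stand for different absolute
constants. We call $v$ regular at a point if it is essentially bounded in a
neighborhood of that point, and \eqref{bound} is understood almost everywhere in
such a neighborhood.

\section{Preliminaries}\label{sec:prelim}

Let $B$ be a ball and $0<T_0<\infty$. A distributional solution $(v,p)$ of
\eqref{NS} in $B\times(0,T_0)$ is a \textit{suitable weak solution} if
\[
v\in L^\infty(0,T_0;L^2(B))\cap L^2(0,T_0;H^1(B)),\qquad
p\in L^{3/2}(B\times(0,T_0)),
\]
and if, for every non-negative $\phi\in C_c^\infty(B\times(0,T_0))$ and almost
every $t$,
\[
\int_B|v(t)|^2\phi(t)+2\int_0^t\!\!\int_B|\nabla v|^2\phi
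\le\int_0^t\!\!\int_B\Big(|v|^2(\partial_t\phi+\Delta\phi)
+(|v|^2+2p)\,v\cdot\nabla\phi\Big).
\]
It \textit{has initial data} $v_0$ if $v(t)\to v_0$ in $L^2(B)$ as $t\to0+$. These
notions are preserved by restriction to smaller balls and shorter intervals
$(0,T_1)$, by translation in $x$, and by the scaling
$(v,p)\mapsto(\lambda v,\lambda^2p)(\lambda x,\lambda^2t)$.

The only result on \eqref{NS} that we quote is the classical criterion
\cite[Proposition 1]{CKN}, in the form given in \cite{NRS,Lin,LS}.

\begin{lemma}\label{lem:ckn}
There are absolute constants $\epsilon_{\CKN},C_{\CKN}>0$ such that every suitable
weak solution in $B_1\times(0,1)$ with
$\int_0^1\!\int_{B_1}(|v|^3+|p|^{3/2})\le\epsilon_{\CKN}$ satisfies
$|v|\le C_{\CKN}$ almost everywhere in $B_{1/2}\times(\frac34,1)$.
\end{lemma}

In the following three estimates, $(v,p)$ is a suitable weak solution in
$B_r\times(0,T_0)$ with initial data $v_0$.

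\medskip\noindent
\textit{Interpolation.} If $r\ge1$ and $0<\tau\le\min\{1,T_0\}$, then
\begin{equation}\label{interp}
\int_0^\tau\!\!\int_{B_r}|v|^3\le
C\Big(\esssup_{0<t<\tau}\int_{B_r}|v(t)|^2
+\int_0^\tau\!\!\int_{B_r}|\nabla v|^2\Big)^{3/2}.
\end{equation}
Indeed, on $B_r$ we have
$\|f\|_{L^6}\le C(\|\nabla f\|_{L^2}+r^{-1}\|f\|_{L^2})\le C\|f\|_{H^1}$, and hence
$\|f\|_{L^3}^3\le C\|f\|_{L^2}^{3/2}\|f\|_{H^1}^{3/2}$. H\"older's inequality in
time gives \eqref{interp}.

\medskip\noindent
\textit{Energy.} For non-negative $\varphi\in C_c^\infty(B_r)$ and almost every
$t$,
\begin{equation}\label{energy}
\int|v(t)|^2\varphi+2\int_0^t\!\!\int|\nabla v|^2\varphi
\le\int|v_0|^2\varphi+\int_0^t\!\!\int
\Big(|v|^2\Delta\varphi+(|v|^2+2p)\,v\cdot\nabla\varphi\Big).
\end{equation}
To see this, take $\phi=\varphi(x)\chi_n(t)$, where the non-negative function
$\chi_n\in C_c^\infty(0,T_0)$ increases from $0$ to $1$ on $(0,\frac1n)$ and equals
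$1$ on $[\frac1n,T_0-\frac1n]$. As $n\to\infty$, the term containing $\chi_n'$
tends to $\int|v_0|^2\varphi$ because $v(t)\to v_0$ in $L^2$. The other terms
converge by dominated convergence.

\medskip\noindent
\textit{Pressure.} For $0<\sigma\le r/2$ and almost every $t$,
\begin{equation}\label{pressure}
\int_{B_\sigma}|p|^{3/2}\le C\int_{B_r}|v|^3
+C\Big(\frac\sigma r\Big)^3\int_{B_r}|p|^{3/2}.
\end{equation}
Indeed, let $\tilde p=\sum_{i,j}\mathcal R_i\mathcal R_j(v_iv_j1_{B_r})$, where
$\mathcal R_i$ are the Riesz transforms. The Calder\'on-Zygmund inequality gives
$\int_{\R^3}|\tilde p|^{3/2}\le C\int_{B_r}|v|^3$. Since
$-\Delta p=\sum_{i,j}\partial_i\partial_j(v_iv_j)$, the function $h=p-\tilde p$ is
harmonic in $B_r$. By the mean value property,
\[
\int_{B_\sigma}|h|^{3/2}\le C\Big(\frac\sigma r\Big)^3\int_{B_r}|h|^{3/2}
\le C\Big(\frac\sigma r\Big)^3\int_{B_r}\big(|p|^{3/2}+|v|^3\big).
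\]
Adding the bounds for $\tilde p$ and $h$ gives \eqref{pressure}.

\section{Main results}\label{sec:main}

Theorem \ref{thm:main} is the case $R=0$, $a=1$, $T_0=4$ of the next statement.

\begin{theorem}\label{thm:general}
There are absolute constants $\epsilon_*,c>0$ with the following property. Let
$(v,p)$ be a suitable weak solution in $B_2\times(0,T_0)$ with initial data $v_0$,
and define $M$ by \eqref{M} with $(0,T_0)$ in place of $(0,4)$. Suppose that
\[
N:=\sup_{R<r\le a}\frac1r\int_{B_r}|v_0|^2\le\epsilon_*
\qquad\text{for some } 0\le R<a\le2 .
\]
Then $v$ is regular and satisfies $|v(x,t)|\le C_{\CKN}/\sqrt t$ in the set
\[
\Pi=\Big\{(x,t)\in B_a\times(0,T_0):\
\max\Big\{R^2,\frac{N^2|x|^2}{\epsilon_*^2}\Big\}\le t
<\frac{c\,(a-|x|)^{10}}{1+M^6}\Big\}.
\]
\end{theorem}

It follows by scaling from a lemma on the integral $I(r)$ defined in \eqref{I}.

\begin{lemma}\label{lem:key}
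There is an absolute constant $\delta>0$ with the following property. Let $L\ge1$,
and let $(v,p)$ be a suitable weak solution in $B_L\times(0,1)$ with initial data
$v_0$. If
\begin{equation}\label{hyp}
\int_{B_r}|v_0|^2\le\delta r\quad\text{for }1\le r\le L,
\qquad\text{and}\qquad I(L)\le\delta L^{5/2},
\end{equation}
then $I(1)\le\epsilon_{\CKN}$.
\end{lemma}

\begin{proof}
Let $0<\theta\le\frac14$ and $\theta^{-2}\le r\le L$. In \eqref{energy} take
$\varphi\in C_c^\infty(B_r)$ with $0\le\varphi\le1$, $\varphi=1$ in $B_{r/2}$, and
$|\nabla^k\varphi|\le Cr^{-k}$ for $k=1,2$. We have
$\int_0^1\!\int_{B_r}|v|^2\le CrI(r)^{2/3}$ by H\"older's inequality, and
$|p||v|\le|v|^3+|p|^{3/2}$. Hence
\begin{equation}\label{E}
\esssup_{0<t<1}\int_{B_{r/2}}|v(t)|^2+\int_0^1\!\!\int_{B_{r/2}}|\nabla v|^2
\le C\Big(\delta r+\frac{I(r)^{2/3}}r+\frac{I(r)}r\Big).
\end{equation}
Now apply \eqref{pressure} with the radii $\theta r$ and $r/2$, then
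\eqref{interp} on $B_{r/2}$, and then \eqref{E}. This gives
\begin{equation}\label{step}
I(\theta r)\le C\theta^3I(r)+C\int_0^1\!\!\int_{B_{r/2}}|v|^3
\le C_0\Big[\theta^3I(r)+(\delta r)^{3/2}+\Big(\frac{I(r)}r\Big)^{3/2}\Big],
\end{equation}
where the middle term of \eqref{E} contributed $r^{-3/2}I(r)\le\theta^3I(r)$. The
constant $C_0$ is absolute; in particular it depends on neither $\theta$ nor
$\delta$. We fix
\[
\theta=\min\big\{\tfrac14,\ (3C_0)^{-2},\ \epsilon_{\CKN}\big\},
\qquad \delta=\theta^6 .
\]

Suppose that $I(r)\le\delta r^{5/2}$. Since $\delta^{3/2}=\theta^3\delta$ and
$r\ge1$, \eqref{step} yields
\[
I(\theta r)\le C_0\theta^3\delta\,\big(r^{5/2}+r^{3/2}+r^{9/4}\big)
\le 3C_0\theta^{1/2}\,\delta(\theta r)^{5/2}\le\delta(\theta r)^{5/2}.
\]
By \eqref{hyp} and induction, $I(r)\le\delta r^{5/2}$ therefore holds along the
sequence $L,\theta L,\theta^2L,\dots$, up to and including its first term
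$r_*<\theta^{-2}$. Either $r_*=L$ or $r_*\ge\theta^{-1}$, so $r_*\ge1$. Thus
\[
I(1)\le I(r_*)\le\delta\theta^{-5}=\theta\le\epsilon_{\CKN}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\epsilon_*=\delta/2$. The constant $c\le2^{-10}$ is fixed below. Let
$(x_0,t_0)\in\Pi$ and $\rho=a-|x_0|\in(0,2]$, and choose $\lambda>0$ with
\[
t_0<\lambda^2<\min\Big\{\frac43t_0,\ T_0,\ \frac{c\rho^{10}}{1+M^6}\Big\}.
\]
Then $R<\lambda\le(\rho/2)^5\le\min\{1,\rho\}$ and $N|x_0|\le\epsilon_*\lambda$.
Let $L=\rho/\lambda\ge1$. The pair
\[
u(y,s)=\lambda v(x_0+\lambda y,\lambda^2s),\qquad
q(y,s)=\lambda^2p(x_0+\lambda y,\lambda^2s)
\]
is a suitable weak solution in $B_L\times(0,1)$ with initial data
$u_0(y)=\lambda v_0(x_0+\lambda y)$. We check \eqref{hyp} for it.

For $1\le r\le L$ we have $B_{\lambda r}(x_0)\subset B_{|x_0|+\lambda r}$ and
$R<|x_0|+\lambda r\le a$. Hence
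\[
\int_{B_r}|u_0|^2=\frac1\lambda\int_{B_{\lambda r}(x_0)}|v_0|^2
\le\frac{N(|x_0|+\lambda r)}\lambda\le\epsilon_*(1+r)\le\delta r .
\]
Next, \eqref{interp} on $B_2\times(0,\lambda^2)$ and the definition of $M$ give an
absolute constant $C_1$ such that
\[
\int_0^1\!\!\int_{B_L}\big(|u|^3+|q|^{3/2}\big)
\le\frac1{\lambda^2}\int_0^{\lambda^2}\!\!\!\int_{B_2}\big(|v|^3+|p|^{3/2}\big)
\le\frac{C_1M^{3/2}}{\lambda^2}
=C_1\Big(\frac{\lambda^2M^6}{\rho^{10}}\Big)^{1/4}L^{5/2}.
\]
The right side is at most $C_1c^{1/4}L^{5/2}$. So \eqref{hyp} holds if we set
$c=\min\{2^{-10},(\delta/C_1)^4\}$.

Lemmas \ref{lem:key} and \ref{lem:ckn} now give $|u|\le C_{\CKN}$ almost everywhere
in $B_{1/2}\times(\frac34,1)$. In the original variables,
\[
|v(x,t)|\le\frac{C_{\CKN}}\lambda\le\frac{C_{\CKN}}{\sqrt t}
\qquad\text{a.e. in } B_{\lambda/2}(x_0)\times\big(\tfrac34\lambda^2,\lambda^2\big).
\]
This set is a neighborhood of $(x_0,t_0)$, since
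$\frac34\lambda^2<t_0<\lambda^2$.
\end{proof}

\section{Appendix: an example near the unit sphere}

We show that there are no absolute constants $c,C>0$ for which $N_0=0$ implies
\eqref{bound} in all of $B_1\times\big(0,c/(1+M^{18})\big)$.

Let $c,C>0$ be given. Take a non-negative function $g\in C_c^\infty(\R^2)$,
$g\not\equiv0$, supported in $\{y_1>0\}$, and let $w(\cdot,s)=e^{s\Delta}g$. Then
$w(-1,0,1)>0$. After multiplying $g$ by a constant, we may assume that
$w(-1,0,1)>C$. For $0<\ell<1$ define
\[
v(x,t)=\Big(0,\ 0,\ \frac1\ell\,
w\Big(\frac{x_1-1}\ell,\frac{x_2}\ell,\frac t{\ell^2}\Big)\Big),\qquad p=0 .
\]
The field $v$ solves the heat equation, and $\div v=0$ and $v\cdot\nabla v=0$
because it does not depend on $x_3$. So $(v,p)$ solves \eqref{NS}. It is smooth up
to $t=0$, and hence suitable. Its initial data vanish for $x_1\le1$, so $N_0=0$.

The energy identity for the heat equation gives $\|w(s)\|_{L^2}\le\|g\|_{L^2}$ and
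$\int_0^\infty\|\nabla w\|_{L^2}^2\,ds\le\frac12\|g\|_{L^2}^2$. Both bounds are
unchanged by the above two-dimensional scaling. Since
$B_2\subset\R^2\times(-2,2)$, we get $M\le6\|g\|_{L^2}^2$ for every $\ell$.

At the point $x=(1-\ell,0,0)\in B_1$ and the time $t=\ell^2$, however,
\[
\sqrt t\,|v(x,t)|=w(-1,0,1)>C .
\]
By continuity, \eqref{bound} fails in a neighborhood of this point. For small
$\ell$ we have $\ell^2<c/(1+M^{18})$, which proves the claim.

\end{document}
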